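\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{question}{Question}
\newcommand{\CC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\m}{\mathfrak m}
\newcommand{\barD}{\overline D}
\newcommand{\vi}{\mathbf i}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}

\title{Comparing two perfect bases by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that the Mirkovi\'c--Vilonen basis and the dual
semicanonical basis differ in type $A_5$, and that their measures tell them
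apart. The known counterexample lies in the square of a vector common to both
bases. We compute that square as the normal cone to the diagonal of an
eight-dimensional variety of matrices. The cone has two components, one of them
double, because a general $2\times2\times2$ tensor is a sum of two decomposable
tensors in only one way. No computer is needed.
\end{abstract}

\section*{Preface}

The geometric Satake correspondence \cite{MV} produces a basis $\{b_Z\}$ of the
ring $\CC[U]$ of functions on a maximal unipotent group, indexed by stable MV
cycles. Preprojective algebras produce another, the dual semicanonical basis
$\{c_Y\}$ \cite{Lus2}. The two have the same crystal and the same polytopes.
Baumann, Kamnitzer and Knutson \cite{BKK} refined the polytope of a basis vector
$f$ to a measure $D(f)$, with an associated rational function $\barD(f)$.

\begin{question}
Do basis vectors with the same polytope always have the same measure?
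\end{question}

They do not. This is the main result of Dranowski's thesis \cite{Dra}, obtained
with Kamnitzer and Morton-Ferguson \cite[Theorem A.13]{BKK}. To state it, work
in type $A_5$ and put
\[
 \nu=\alpha_1+2\alpha_2+2\alpha_3+2\alpha_4+\alpha_5
    =\omega_2+\omega_4=(1,1,0,0,-1,-1).
\]
In Section~\ref{ss:module} we recall a one-parameter family of modules $M_a$ of
dimension vector $\nu$. Let $Y'$, $Y$ and $Y''$ be the components of Lusztig's
nilpotent varieties whose general points are, respectively, $M_a$,
$M_a\oplus M_b$ and the injective module $I(\omega_2)\oplus I(\omega_4)$.

\begin{maintheorem}
Let $Z$ be the stable MV cycle that corresponds to $Y$, so that $Z$ and $Y$ have
the same polytope. Then
\[
 c_Y=c_{Y'}^2\qquad\text{and}\qquad b_Z=c_{Y'}^2-2c_{Y''}.
\]
Consequently $\barD(b_Z)=\barD(c_{Y'})^2-2\barD(c_{Y''})\ne\barD(c_Y)$, the
measures $D(b_Z)$ and $D(c_Y)$ are different, and $b_Z\neq c_Y$.
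\end{maintheorem}

The original proof finds, by computer, a prime ideal in $24$ variables and its
multidegree. It compares the result with a sum over $252$ types of composition
series. Our proof has two steps. In Section~\ref{s:equal} we show that $c_{Y'}$
is also an MV basis vector $b_{Z'}$, using three invariants of $2\times2$
matrices. In Section~\ref{s:nonequal} we square $b_{Z'}$ by letting two points
of $Z'$ collide. Apart from the general facts listed in
Section~\ref{s:background}, the only tools are linear algebra and the basic
properties of normal cones.

The thesis reaches its counterexample through two theorems on generalized
orbital varieties. We do not need them, but Section~\ref{s:gov}, which is
independent of the rest, gives a short proof of both.

\paragraph{Relation to other work.}
The modules $M_a$ and the identity $c_Y=c_{Y'}^2$ go back to Geiss, Leclerc and
Schr\"oer \cite{GLS}, who used them to separate the dual semicanonical and dual
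canonical bases. The formula for $b_Z$ is predicted in the introduction of
\cite{BKK} and recorded in Kamnitzer's survey \cite{Kam2}. Baumann, Gaussent and
Littelmann \cite{BGL} computed its analogue in type $D_4$, and Fei \cite{Fei}
gives an example of larger rank with the same coefficients. Recently Fell,
Goertzen, Maltoni, Romanov and Zhang \cite{FGMRZ} expressed the dual canonical
basis in the MV basis through characteristic cycles. They recover the $A_5$
example from the Kashiwara--Saito singularity and Williamson's realization of it
in $S_{12}$. Together with \cite{GLS} this gives a second route to the
discrepancy. We use neither the canonical basis nor characteristic cycles.

Multiplying MV cycles in explicit coordinates is an idea of Anderson and Kogan
\cite{AK}, developed in \cite{BGL,BDK}. The ``cuts'' used below follow Baumann's
reading of MV polytopes from the coproduct \cite{Bau2}. The normal cone to a
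diagonal is the tangent star cone of \cite{SUV}. The contribution of this note
is to recognize the fusion square as such a cone, and to explain the coefficient
$2$ by a classical fact about tensors.

\section{Background on the two bases}\label{s:background}

\subsection{Notation}
Let $G=PGL_6$, let $U\subset G$ be the upper unitriangular group, and let
$e_1,\dots,e_5$ be the Chevalley generators of its Lie algebra $\mathfrak u$.
They act on both sides of $\CC[U]$. For $a\in\mathcal U(\mathfrak u)$ we put
$\langle a,f\rangle=(a\cdot f)(1)$, and for a word $\vi=(i_1,\dots,i_p)$ we put
$e_\vi=e_{i_1}\cdots e_{i_p}$. The irreducible representation $L(\lambda)$
embeds in $\CC[U]$ by a $\mathfrak u$-equivariant map $\Psi_\lambda$, which
sends $L(\lambda)_\mu$ into $\CC[U]_{\mu-\lambda}$. Its image is
\begin{equation}\label{eq:image}
 \{f : f\cdot e_i^{\langle\alpha_i^\vee,\lambda\rangle+1}=0\text{ for all }i\}.
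\end{equation}

\subsection{The dual semicanonical basis}
The variety $\Lambda(\gamma)$ of modules over the preprojective algebra with
dimension vector $\gamma=\sum\gamma_i\alpha_i$ has pure dimension
$\sum\gamma_i\gamma_{i+1}$ \cite{Lus1}. A module $M$ defines $\xi_M\in\CC[U]$,
for which $\langle e_\vi,\xi_M\rangle$ is the Euler characteristic of the
variety of composition series of $M$ of type $\vi$. We have
$\xi_{M\oplus M'}=\xi_M\xi_{M'}$ \cite{GLS}. For a component $Y$ of
$\Lambda(\gamma)$, the vector $c_Y$ is $\xi_M$ for general $M\in Y$.

\subsection{The MV basis}
Let $\cO=\CC[[t]]$, $\cK=\CC((t))$ and $\Gr=SL_6(\cK)/SL_6(\cO)$. Write $L_\mu$
for the class of $t^\mu$, and put $\Gr^\lambda=SL_6(\cO)L_\lambda$ and
$S^\mu_\pm=U_\pm(\cK)L_\mu$. By \cite{MV}, the intersection
$\overline{\Gr^\lambda}\cap S^\mu_-$ is pure of dimension
$\langle\rho^\vee,\lambda-\mu\rangle$, the height of $\lambda-\mu$. The closures
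$Z$ of its components are the MV cycles of type $\lambda$ and weight $\mu$. They
contain $L_\mu$, and their classes $[Z]$ form a basis of $L(\lambda)_\mu$. The
translates $t^{-\mu}Z$ are the stable MV cycles, and
$b_{t^{-\mu}Z}=\Psi_\lambda[Z]$. (This is the normalization of \cite{Dra,Kam2}.
It differs from that of \cite{BKK} by a translation.)

The Beilinson--Drinfeld Grassmannian is a family over $\mathbb A^1$. Its fibre
at $s$ is
\[
 SL_6(\CC[t,t^{-1},(t-s)^{-1}])/SL_6(\CC[t]).
\]
Expansion at $t=0$ and $t=s$ identifies this fibre with $\Gr\times\Gr$ when
$s\neq0$, and with $\Gr$ when $s=0$. The \emph{fusion} of $Z_1,Z_2\subset\Gr$ is
the scheme-theoretic fibre at $0$ of the closure of
$Z_1\times Z_2\times\CC^\times$. The fusion of $\overline{\Gr^\lambda}$ with
itself is supported on $\overline{\Gr^{2\lambda}}$.

We use three general results.
\begin{enumerate}
\item[(A)] The crystals of the two bases are canonically isomorphic \cite{BK}.
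If $Z$ and $Y$ correspond under this isomorphism, then they have the same
polytope \cite{BKT}, and $b_Z$ occurs in $c_Y$ with coefficient $1$
\cite[Proposition 2.6]{Bau1}. In particular, if some $b_Z$ and some $c_Y$ are
proportional, they are equal.
\item[(B)] The vector $e_i[Z]$ is a nonnegative integer combination of classes
of MV cycles contained in $Z$ \cite[Theorem 1.3(ii) and \S5]{BKK}.
\item[(C)] For stable MV cycles $Z_1,Z_2,Z$, the coefficient of $b_Z$ in
$b_{Z_1}b_{Z_2}$ is the multiplicity of $Z$ in the fusion of $Z_1$ and $Z_2$
\cite[Theorem 1.3(iii) and \S7]{BKK}.
\end{enumerate}

\subsection{Measures}
Let $D_\vi$ be the image of Lebesgue measure on the $p$-simplex under the affine
map that sends its vertices to the sums $\alpha_{i_1}+\dots+\alpha_{i_k}$,
$0\le k\le p$. Let $\barD_\vi=\prod_{k=1}^p(\alpha_{i_1}+\dots+\alpha_{i_k})^{-1}$.
The formulas
\[
 D(f)=\sum_\vi\langle e_\vi,f\rangle D_\vi,\qquad
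 \barD(f)=\sum_\vi\langle e_\vi,f\rangle\barD_\vi
\]
define algebra maps \cite{BKK}. By (B), the numbers $\langle e_\vi,b_Z\rangle$
are nonnegative, and they are not all zero. Each $D_\vi$ is a positive measure,
and each $\barD_\vi$ is positive on the open dominant chamber. Hence
\begin{equation}\label{eq:nonzero}
 D(b_Z)\ne0\quad\text{and}\quad\barD(b_Z)\ne0
 \qquad\text{for every stable MV cycle }Z.
\end{equation}

\section{Equality of basis vectors in weight $\nu$}\label{s:equal}

Throughout Sections \ref{s:equal} and \ref{s:nonequal} we write
$\CC^6=V_1\oplus V_2\oplus V_3$ with each $V_k=\CC^2$, and divide matrices into
$2\times2$ blocks. We write $\adj$ for the adjugate of a block.

\subsection{A criterion}
Call $\gamma$ a \emph{cut} of $f\in\CC[U]_{-\nu}$ if $\langle a'a,f\rangle\ne0$
for some $a,a'\in\mathcal U(\mathfrak u)$ with $a$ of degree $\gamma$.
Equivalently, $f(u_1u_2)$ has a nonzero component of weight $-\gamma$ in $u_2$.
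Put $\beta=\alpha_1+2\alpha_2+\alpha_3$ and
\[
 \Gamma=\{\alpha_1,\ \alpha_3,\ \alpha_5,\ \beta,\
 \nu-\alpha_1,\ \nu-\alpha_3,\ \nu-\alpha_5,\ \nu-\beta\}.
\]

\begin{lemma}\label{lem:unique}
The functions $f\in\CC[U]_{-\nu}$ with no cut in $\Gamma$ form a space of
dimension at most one.
\end{lemma}

\begin{proof}
Such an $f$ is killed on both sides by $e_1,e_3,e_5$, so it is left and right
invariant under the block diagonal part of $U$. It is therefore determined by
its values on the matrices
\[
 u(x,y,z)=\begin{pmatrix}1&x&z\\0&1&y\\0&0&1\end{pmatrix}.
\]
As a polynomial in the blocks $x,y,z$, it is a highest weight vector for the
conjugation action of $SL_2^3$. Since $\nu$ is orthogonal to
$\alpha_1,\alpha_3,\alpha_5$, it is invariant.

The weight $\nu$ allows only the degrees $(0,0,2)$, $(1,1,1)$ and $(2,2,0)$ in
$(x,y,z)$. Each carries a single invariant up to scale. Indeed, the determinant
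is the only quadratic function of a block that is invariant under $SL_2$ on one
side, and $V_1^{\otimes2}\otimes V_2^{\otimes2}\otimes V_3^{\otimes2}$ has one
invariant. So
\[
 f=k_1\det z+k_2\tr(\adj(z)xy)+k_3\det x\det y .
\]
Put $u_1=u(x,0,0)$ and $u_2=u(0,y,0)$. Then $u_1u_2=u(x,y,xy)$ and
$u_2u_1=u(x,y,0)$, whence
\[
 f(u_1u_2)=(k_1+2k_2+k_3)\det x\det y,\qquad f(u_2u_1)=k_3\det x\det y .
\]
The weights of $\det x$ and $\det y$ are $-\beta$ and $-(\nu-\beta)$. Neither
$\beta$ nor $\nu-\beta$ is a cut, so $k_3=0$ and $k_1=-2k_2$.
\end{proof}

\subsection{Preprojective algebra module}\label{ss:module}
Orient the Dynkin diagram so that every vertex is a source or a sink. The
preprojective relation at a vertex then says that the two-step loops at that
vertex sum to zero. For $a\in\CC\setminus\{0,1\}$, let $M_a$ have the spaces
\[
 \CC v_1,\qquad \CC p_2\oplus\CC w_2,\qquad \CC^2,\qquad
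 \CC p_4\oplus\CC w_4,\qquad \CC v_5
\]
at the vertices $1,\dots,5$. The arrows kill $w_2$ and $w_4$, and otherwise act
by
\[
\begin{array}{llll}
 p_2\mapsto v_1, & p_2\mapsto(1,0), & v_1\mapsto-aw_2, & (x,y)\mapsto(ax+y)w_2,\\
 p_4\mapsto v_5, & p_4\mapsto(0,1), & v_5\mapsto-w_4, & (x,y)\mapsto(x+y)w_4.
\end{array}
\]

\begin{proposition}\label{prop:module}
The modules isomorphic to some $M_a$ are dense in a component $Y'$ of
$\Lambda(\nu)$. Those isomorphic to some $M_a\oplus M_b$ with $a\ne b$ are dense
in a component $Y$ of $\Lambda(2\nu)$. We have $c_Y=c_{Y'}^2$, and $c_{Y'}$ has
no cut in $\Gamma$.
\end{proposition}

\begin{proof}
The images and kernels of the arrows at vertex $3$ are four distinct lines,
spanned by $(1,0)$, $(0,1)$, $(1,-1)$ and $(1,-a)$. A homomorphism $M_a\to M_b$
respects these lines. It is therefore a scalar at vertex $3$, and this scalar is
zero if $a\ne b$. If the scalar is zero, the generators $p_2,p_4$ are sent into
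$\CC w_2$ and $\CC w_4$. Hence $\dim\Hom(M_a,M_b)\le2+\delta_{ab}$. It also
follows that the $M_a$ are pairwise non-isomorphic and have local endomorphism
rings.

A direct sum of $n$ distinct modules $M_a$ thus has at most $2n^2+n$ independent
endomorphisms, and it determines its parameters up to order. The group of base
changes has dimension $14n^2$. So these direct sums sweep out an irreducible
subset of $\Lambda(n\nu)$ of dimension at least
\[
 14n^2-(2n^2+n)+n=12n^2=\dim\Lambda(n\nu).
\]
For $n=1,2$ this gives $Y'$ and $Y$. For general $a$ and $b$ we get
$c_Y=\xi_{M_a}\xi_{M_b}=c_{Y'}^2$.

A cut of $\xi_{M_a}$ in $\Gamma$ would give a submodule with dimension vector in
$\Gamma$. The socle and the top of $M_a$ are both $S_2\oplus S_4$, which
excludes $\alpha_i$ and $\nu-\alpha_i$ for odd $i$. A submodule containing $p_2$
contains $w_4$, which excludes $\beta$. A submodule containing $p_4$ contains
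$w_2$, which excludes $\nu-\beta=\alpha_3+2\alpha_4+\alpha_5$.
\end{proof}

\subsection{MV cycle}
Let $\m$ be the $12$-dimensional space of matrices
\[
 A=\begin{pmatrix}0&0&0\\P&0&0\\R&Q&0\end{pmatrix}.
\]
Let $X\subset\m$ be the set of $A$ for which there are lines $\ell_k\subset V_k$
with
\begin{equation}\label{eq:X}
 P\ell_1=0,\quad PV_1\subset\ell_2,\qquad
 Q\ell_2=0,\quad QV_2\subset\ell_3,\qquad R\ell_1\subset\ell_3 .
\end{equation}
These conditions define a vector bundle of rank $5$ over $(\mathbb P^1)^3$, and
the lines are unique when $P$ and $Q$ are nonzero. So $X$ is a closed
irreducible cone of dimension $8$.

Every $A\in X$ has $A^2=0$. It also has rank at most $2$, since it maps the
hyperplane $\ell_1\oplus V_2\oplus V_3$ into $\ell_3$. Putting $A$ in Jordan
form shows that $(1+A/t)L_0\in\overline{\Gr^\nu}\cap S^0_-$. These points are
distinct for distinct $A$, and $\nu$ has height $8$. Their closure $Z'$ is
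therefore an MV cycle of type $\nu$ and weight $0$.

\begin{proposition}\label{prop:equal}
We have $b_{Z'}=c_{Y'}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:unique}, Proposition~\ref{prop:module} and (A), it suffices to
show that $b_{Z'}$ has no cut in $\Gamma$. By (B), a cut $\gamma$ is a weight of
$L(\nu)$ such that $L_\gamma\in Z'$. The weights of $L(\nu)$ have entries in
$\{-1,0,1\}$, with at most two equal to $1$. This excludes $\nu-\alpha_i$ for
odd $i$.

For a set $J$ of rows, let $d_J(gL_0)$ be the least valuation of a
$|J|\times|J|$ minor of $g$ in these rows. The condition $d_J\ge k$ is closed in
$\Gr$, and $d_J(L_\gamma)=\sum_{j\in J}\gamma_j$ in the standard coordinates.
The remaining five weights are excluded by the following table.
\[
\begin{array}{c|ccccc}
 \gamma&\alpha_1&\alpha_3&\alpha_5&\beta&\nu-\beta\\
 J&\{2\}&\{1,2,4\}&\{1,2,3,4,6\}&\{3,4\}&\{1,2,5,6\}\\ \hline
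 d_J(L_\gamma)&-1&-1&-1&-2&-2\\
 d_J\text{ on }Z'&\ge0&\ge0&\ge0&\ge-1&\ge-1
\end{array}
\]
To check the last line, row reduce the rows $J$ of $1+A/t$. In the first three
cases they become rows of the identity matrix. In the last two they become
$(P/t\ \ 1\ \ 0)$, and $(0\ \ Q/t\ \ 1)$ together with $(1\ \ 0\ \ 0)$. The
bounds follow because $\det P=\det Q=0$.
\end{proof}

\section{Nonequality of basis vectors in weight $2\nu$}\label{s:nonequal}

\subsection{Fusion as a normal cone}
Let $\mathcal X\subset\mathbb A^1\times\m\times\m$ be the closure of
\[
 \{(s,C,C') : s\ne0,\ C\in X,\ C+sC'\in X\},
\]
and let $N(X)$ be its scheme-theoretic fibre at $s=0$. This is the normal cone
to the diagonal in $X\times X$ \cite[\S5.1]{Ful}. In particular, it has pure
dimension $16$, it does not depend on the embedding of $X$, and its formation is
local on $X$. Its fibre over $C$ lies in the Zariski tangent space $T_CX$. Over
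the smooth locus it is the tangent bundle.

\begin{lemma}\label{lem:fusion}
The map $(C,C')\mapsto\bigl(1+(C+tC')/t^2\bigr)L_0$ identifies $N(X)$ with an
open neighbourhood of $L_0$ in the fusion of $Z'$ with itself.
\end{lemma}

\begin{proof}
Consider the points of the Beilinson--Drinfeld Grassmannian that have a
representative $g$ which is regular at $t=\infty$ with $g(\infty)=1$. They form
an open set $\Omega$, the big cell, on which this representative is unique and
serves as a coordinate. The matrices
\[
 g=1+\frac{C+tC'}{t(t-s)}
\]
form a closed copy of $\mathbb A^1\times\m\times\m$ in $\Omega$.

Suppose that $(s,C,C')\in\mathcal X$ and $s\neq0$. Then $g=1+A/t+B/(t-s)$, where
$A=-C/s$ and $B=(C+sC')/s$ lie in the cone $X$. All triple products in $\m$
vanish, so
\[
 g=\Bigl(1+\frac{A+AB/s}{t}\Bigr)\Bigl(1+\frac{B-AB/s}{t-s}\Bigr).
\]
The second factor lies in $SL_6(\cO)$. Adding $AB/s$ to $A$ changes only the
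block $R$, and does so by a map with image in $\ell_3$. Thus $A+AB/s\in X$, and
the expansion of $g$ at $t=0$ defines a point of $Z'$. Exchanging the roles of
$0$ and $s$ shows that the expansion at $t=s$ does too.

Hence $\mathcal X$ is closed in $\Omega$ and is contained in the closure of
$Z'\times Z'\times\CC^\times$. Both varieties are irreducible of dimension $17$,
so they coincide inside $\Omega$. Now set $s=0$.
\end{proof}

Every stable MV cycle contains $L_0$, so the multiplicities in (C) can be
computed in $N(X)$.

\subsection{The two components}
Let $T$ be the closure in $\m\times\m$ of the tangent bundle of the smooth locus
of $X$. Let $H$ be the $16$-dimensional linear space of pairs $(C,C')$ such that
$C$ has $P=Q=0$.

\begin{proposition}\label{prop:cone}
As a cycle, $N(X)$ equals $T+2H$.
\end{proposition}

\begin{proof}
The smooth locus of $X$ contributes $T$, with multiplicity one.

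\emph{Singular points with $P\ne0$ or $Q\ne0$ contribute nothing.} Where
$P\neq0$, the equations $\det P=0$ and $QP=0$ define a smooth variety of
dimension $9$, on which $\ell_1=\ker P$ and $\ell_2=\im P$. Choose local
generators of $\ell_1$ and $V_2/\ell_2$. Then $Q$ and $R|_{\ell_1}$ become
vectors $q,r\in V_3$, which form part of a coordinate system, and $X$ is the
hypersurface $\det(q,r)=0$. Its singular locus $q=r=0$ has dimension $5$. The
part of $N(X)$ above that locus has dimension at most $5+9<16$, so it contains
no component. The case $Q\ne0$ follows by transposition.

The part of $N(X)$ above $P=Q=0$ lies in $H$. It remains to find the
multiplicity of $H$, and for this we may assume that $R$ is invertible.

\emph{A local model.} Let $S\subset\CC^8$ be the cone of pairs of $2\times2$
matrices that are both multiples of one matrix of rank one. These are the
decomposable $2\times2\times2$ tensors. When $R$ is invertible we have
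$\ell_3=R\ell_1$, and \eqref{eq:X} says that $P$ and $\adj(Q)R$ both kill
$\ell_1$ and have image in $\ell_2$. Therefore
\[
 (P,Q,R)\mapsto\bigl((P,\adj(Q)R),\,R\bigr)
\]
identifies $X\cap\{\det R\ne0\}$ with $S\times GL_2$, and identifies the locus
$P=Q=0$ with $\{0\}\times GL_2$. The smooth factor $GL_2$ only multiplies the
normal cone by its tangent bundle. So we need the multiplicity of
$\{0\}\times\CC^8$ in $N(S)$.

\emph{A general $v\in\CC^8$ is a sum $v_1+v_2$ of two elements of $S$ in exactly
one way, up to order.} Write $v=(E,F)$, with $E$ invertible and $E^{-1}F$ having
distinct eigenvalues. A decomposition has the form $E=E_1+E_2$,
$F=k_1E_1+k_2E_2$, with $E_1$ and $E_2$ of rank one. Two matrices of rank one
that sum to the $2\times2$ identity are complementary projections. So the
$E^{-1}E_j$ must be the spectral projections of $E^{-1}F$, and the $k_j$ its
eigenvalues. Conversely, these do give a decomposition. Note that $v_1\ne v_2$,
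and that locally both depend holomorphically on $v$.

Since $S$ is a cone, for $s\ne0$ and general $v$ the conditions $u\in S$ and
$u+sv\in S$ hold exactly when $u=-sv_1$ or $u=-sv_2$. Over a small ball of
general vectors $v$, the family that defines $N(S)$ is therefore the union of
the two smooth graphs
\[
 u=-s\,v_1(v)\qquad\text{and}\qquad u=-s\,v_2(v).
\]
Each meets $s=0$ transversally along $u=0$. The multiplicity is $2$.
\end{proof}

\subsection{Proof of the Main Theorem}
Let $Z$ and $Z''$ be the closures in $\Gr$ of the images of $T$ and $H$. By
Lemma~\ref{lem:fusion} both images lie in $\overline{\Gr^{2\nu}}\cap S^0_-$.
They have dimension $16$, the height of $2\nu$, so $Z$ and $Z''$ are stable MV
cycles. By (C) and Proposition~\ref{prop:cone},
\begin{equation}\label{eq:square}
 b_{Z'}^2=b_Z+2b_{Z''}.
\end{equation}

Next we identify $b_{Z''}$. For $(C,C')\in H$ and $g=1+(C+tC')/t^2$, the matrix
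$t^{-\nu}gt^\nu$ has entries in $\cO$. Thus
$t^{-\nu}gL_0\in SL_6(\cO)L_{-\nu}=\Gr^\nu$. Since $\dim\Gr^\nu=16$, we get
$t^{-\nu}Z''=\overline{\Gr^\nu}$, which is the MV cycle of type $\nu$ and weight
$-\nu$. So $b_{Z''}$ spans the image under $\Psi_\nu$ of the lowest weight line
of $L(\nu)$.

The injective module $I(\omega_2)\oplus I(\omega_4)$ has dimension vector $2\nu$
and no self-extensions, so its orbit is open in a component $Y''$ of
$\Lambda(2\nu)$. Its top and its socle are both $S_2\oplus S_4$. By
\eqref{eq:image}, $c_{Y''}$ lies in $\Psi_\nu(L(\nu))$, and by its weight it
lies on the same line as $b_{Z''}$. Hence $b_{Z''}=c_{Y''}$ by (A).

Propositions \ref{prop:module} and \ref{prop:equal} and
Equation~\eqref{eq:square} now give
\[
 c_Y=c_{Y'}^2=b_{Z'}^2=b_Z+2b_{Z''}=b_Z+2c_{Y''}.
\]
The only MV basis vector that occurs here with coefficient $1$ is $b_Z$. By (A),
$Z$ is the cycle that corresponds to $Y$, and their polytopes agree. Finally,
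apply the algebra maps $\barD$ and $D$. By \eqref{eq:nonzero}, neither of them
kills $c_Y-b_Z=2b_{Z''}$. \qed

\section{Generalized orbital varieties}\label{s:gov}

We finish with the other two main theorems of \cite{Dra}. As in that work and in
\cite{Spa}, we build a matrix one block at a time. The argument becomes short
when it is carried out with lattices.

Now let $\Gr$ be the space of lattices in $\cK^m$. Let $\lambda$ and $\mu$ be
partitions of $N$ with at most $m$ parts, and assume that $\mu_m>0$. The upper
triangular part $\mathbb T_\mu\cap\mathfrak n$ of the Mirkovi\'c--Vybornov slice
consists of the block upper triangular $N\times N$ matrices $A$ whose diagonal
blocks are nilpotent Jordan blocks of sizes $\mu_i$, and whose $(i,j)$ block for
$i<j$ vanishes outside its last row $(A_{ij}^k)_k$. Put $\Phi(A)=g\cO^m$, where
$g$ is lower triangular with
\[
 g_{ii}=t^{\mu_i},\qquad g_{ji}=-\sum_kA_{ij}^kt^{k-1}\quad(i<j).
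\]
This is the restriction of the Mirkovi\'c--Vybornov isomorphism
\cite{MVy,BDK}. By the Hermite normal form, its image is the set of lattices
$L\subset\cO^m$ in $S^\mu_-$. The transpose of $A$ is the matrix of $t$ on
$\cO^m/L$. So $\Phi$ identifies
$\overline{\mathbb O}_\lambda\cap\mathbb T_\mu\cap\mathfrak n$ with
$\overline{\Gr^\lambda}\cap S^\mu_-$, where $\mathbb O_\lambda$ is the nilpotent
orbit of Jordan type $\lambda$.

Let $A_{(i)}$ be the submatrix formed by the first $i$ block rows and columns of
$A$. It corresponds to the projection $L^{(i)}$ of $L$ to the first $i$
coordinates. For a semistandard tableau $\tau$ of shape $\lambda$ and weight
$\mu$, let $\lambda^{(i)}$ be the shape occupied by the entries $\le i$, and put
\[
 \mathring X_\tau=\{A\in\mathbb T_\mu\cap\mathfrak n :
 A_{(i)}\in\mathbb O_{\lambda^{(i)}}\text{ for all }i\}.
\]

\begin{theorem}
Each $\mathring X_\tau$ is irreducible, and taking its closure gives a bijection
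from tableaux to components of
$\overline{\mathbb O}_\lambda\cap\mathbb T_\mu\cap\mathfrak n$. The closure of
$\Phi(\mathring X_\tau)$ is the MV cycle of type $\lambda$ and weight $\mu$
whose Lusztig datum, for the reduced word $(1,2,\dots,m-1,\dots,1,2,1)$, assigns
$\lambda^{(b)}_a-\lambda^{(b-1)}_a$ to the root $\varepsilon_a-\varepsilon_b$,
$a<b$.
\end{theorem}

\begin{proof}
Fix the types of $L^{(1)},\dots,L^{(i-1)}$, and call the last one $\kappa$.
Zariski locally on $\Gr^\kappa$ we can move $L^{(i-1)}$ to $t^\kappa\cO^{i-1}$
by a family of elements of $GL_{i-1}(\cO)$. The possible lattices $L^{(i)}$ are
then spanned by the columns of
\[
 \begin{pmatrix}t^\kappa&0\\f&t^{\mu_i}\end{pmatrix},
\]
for a unique row $f$ of polynomials of degree less than $\mu_i$. Up to sign,
each minor of this matrix is zero, a power of $t$, or a power of $t$ times an
entry of $f$. Membership in $\overline{\Gr^{\lambda^{(i)}}}$ is given by lower
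bounds on the valuations of minors. So the rows $f$ for which
$L^{(i)}\in\Gr^{\lambda^{(i)}}$ form an open subset of a linear space. The locus
where all $L^{(i)}$ have prescribed types is therefore a tower of locally
trivial bundles with such fibres, and it is empty or irreducible.

The surjection $\cO^i/L^{(i)}\to\cO^{i-1}/L^{(i-1)}$ has cyclic kernel. For each
$k$, the images of $t^k$ in these two modules thus have numbers of generators
that differ by $0$ or $1$. In other words, $\lambda^{(i)}/\lambda^{(i-1)}$ is a
horizontal strip. So the sets $\Phi(\mathring X_\tau)$ cover
$\Gr^\lambda\cap S^\mu_-$. This variety is dense in
$\overline{\Gr^\lambda}\cap S^\mu_-$ and has $\dim L(\lambda)_\mu$ components
\cite{MV}, which is the number of tableaux. Hence each $\mathring X_\tau$ is
nonempty and dense in its own component.

By \cite{Kam1}, a general point of an MV cycle lies in
$wU_-(\cK)w^{-1}L_{\mu_w}$ for every permutation $w$. Here the $\mu_w$ are the
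vertices of its polytope, with $\mu_e=\mu$ and $\mu_{w_0}=\lambda$. The Lusztig
datum lists the edge lengths along the path determined by a reduced word. The
projections in our tower are surjective. So for general
$L\in\Phi(\mathring X_\tau)$, the lattice $L^{(i)}$ is general in an MV cycle of
type $\lambda^{(i)}$, and it lies in $S_+^{\lambda^{(i)}}$. Writing $w_i$ for
the longest element of $S_i$, we conclude that
\[
 \mu_{w_i}=(\lambda^{(i)},\mu_{i+1},\dots,\mu_m).
\]
The word $(1;\,2,1;\,3,2,1;\,\dots)$ passes through every $w_i$. Between
$w_{b-1}$ and $w_b$, its edges have the linearly independent directions
$\varepsilon_a-\varepsilon_b$, $a<b$. Their lengths are therefore
$\lambda^{(b)}_a-\lambda^{(b-1)}_a$. This word differs from the one in the
statement by commutations, which preserve the length attached to each root.
\end{proof}

\end{document}
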